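# A short proof that Δ-coloring takes poly log log n rounds in CONGEST

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halldórsson and Maus proved that graphs of maximum degree $\Delta\ge3$ without a $K_{\Delta+1}$ can be $\Delta$-colored in $\operatorname{poly}\log\log n$ rounds of the CONGEST model. We give a short proof that treats all $\Delta$ at once. The algorithm cuts the graph into cells of small radius, gives color 1 to at most one random pair of vertices in each cell, and colors the rest layer by layer. This reduces the problem to $(\deg+1)$-list coloring without almost-clique decompositions, the Lovász Local Lemma, or shattering.

## 1. Introduction

In the CONGEST model, the $n$ vertices of a graph $G=(V,E)$ have distinct $O(\log n)$-bit identifiers and know $n$ and the maximum degree $\Delta$. In each round, a vertex may send $O(\log n)$ bits to each neighbor. Local computation is free. "With high probability" (w.h.p.) means with probability at least $1-n^{-c}$, for any fixed $c$.

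Throughout, $\Delta\ge3$ and $G$ contains no $K_{\Delta+1}$. The latter condition is necessary for a $\Delta$-coloring to exist. We write $L=\log_2\log_2 n$. In *$(\deg+1)$-list coloring* (D1LC), each vertex has a list of more colors than its degree, and we must find a proper coloring from the lists.

**Theorem.** *There is a randomized CONGEST algorithm that $\Delta$-colors $G$ w.h.p. using $O(L^7)$ rounds and $O(L^7)$ successive calls to D1LC on induced subgraphs of $G$, with lists in $\{1,\dots,\Delta\}$. Consequently, $G$ can be $\Delta$-colored w.h.p. in $O((\log\log n)^{12})$ CONGEST rounds.*

### Previous results

The $\operatorname{poly}\log\log n$ bound is due to Halldórsson and Maus [HM24]. To our knowledge, theirs is the only previous proof. It distinguishes five ranges of $\Delta$, relying on [FHM23] for large degrees and on [MU21] for small ones. In between, it computes an almost-clique decomposition and colors several types of almost-cliques by different methods. It also solves a sequence of Lovász Local Lemma instances with the solvers of [HMP24], and calls D1LC throughout.

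A lower bound of $\Omega(\log\log n)$ holds even in the LOCAL model, where messages are unbounded [BFH+16]. In LOCAL, a line of work [PS95, GHKM21, FHM23, BBN25a, BBN25b] has reached $\tilde O((\log\log n)^{5/3})$ rounds. The Local Lemma itself now has a $\operatorname{poly}\log\log n$-round LOCAL algorithm under a polynomial criterion [FGH+26]. These general LOCAL bounds use large messages.

### What is new

Our contribution is the proof. It rests on two observations.

1. A cluster of small radius can find a small degree-choosable subgraph in itself, if one exists, without learning its own topology (Lemma 1). This makes the approach of [PS95, GHKM21] usable in CONGEST. That approach was set aside in [HM24] because of its bandwidth.
2. One independent random trial per cell suffices everywhere at once (Proposition 6). A set with many outgoing edges either touches many cells, and then some trial helps it, or sends many edges to one connected set, and then it needs no help.

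We borrow several ideas. Coloring in layers towards degree-choosable subgraphs, the expansion of Gallai trees, and random same-colored pairs appear in [GHKM21], which builds on [PS95]. Creating such pairs cluster by cluster appears in [BBN25b], where the choices are coordinated by hypergraph sinkless orientation. Giving two neighbors of a vertex the same color is the idea of Lovász's proof of Brooks' theorem [Lov75]. Finding blocks through fundamental cycles is classical [TV85]. We have not optimized the exponent.

## 2. Tools and definitions

A *block* of a graph is a maximal connected subgraph without a cut vertex. Two distinct edges lie in the same block exactly when they lie on a common cycle. A *Gallai tree* is a connected graph in which every block is a clique or an odd cycle. Connected induced subgraphs of Gallai trees are Gallai trees.

We write $N[v]=N(v)\cup\{v\}$, and $B_H(v,r)$ for the set of vertices within distance $r$ of $v$ in a graph $H$. We use three standard facts.

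**Fact A** ([HNT22, Theorem 1]). *D1LC with $O(\log n)$-bit colors can be solved w.h.p. in $O(L^5)$ CONGEST rounds.*

**Fact B** (ruling sets [Gha19]). *For every integer $1\le k\le n^{O(1)}$, one can compute w.h.p., in $O(k^2L)$ CONGEST rounds, a set $S$ of vertices with pairwise distances greater than $2k$ such that every vertex is within distance $O(k^2L)$ of $S$.*

**Fact C** (degree-choosability [Bor77, ERT79]). *Let $F$ be a connected graph in which each vertex $v$ has a list of at least $\deg_F(v)$ colors. If some $v$ has more than $\deg_F(v)$ colors, or if $F$ is not a Gallai tree, then $F$ has a proper coloring from the lists.*

On subgraphs, we run Facts A and B with the original value of $n$.

Facts B and C have short proofs, which we recall in the appendix. So Fact A is the only algorithm taken as a black box, and [HM24] uses it too. Something of its kind is unavoidable: attaching a pendant vertex to every vertex reduces $(\Delta+1)$-coloring to our problem. The algorithm behind Fact A does use almost-cliques and shattering internally; see [GHMN26] for the corrected foundations of such shattering analyses. Our reduction works with any D1LC algorithm.

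**Easy and hard regions.** Consider a proper partial coloring of $G$ with colors $1,\dots,\Delta$. A color is *available* to a vertex if no neighbor has it. Every uncolored vertex has at least as many available colors as uncolored neighbors. It has strictly more if its degree is below $\Delta$ or two of its neighbors share a color. In that case we say it has *slack*.

A *region* is a set $C$ of uncolored vertices such that $G[C]$ is connected. It is *easy* if it contains a vertex with slack or $G[C]$ is not a Gallai tree. Otherwise it is *hard*. A region that contains an easy region is easy. An easy region stays easy when vertices outside it are colored, so by Fact C it can always be colored last.

## 3. Finishing when every ball is easy

**Lemma 1.** *Suppose we are given disjoint regions $C$, each with a BFS tree of $G[C]$ of depth at most $h$, where $h\ge1$. In $O(h)$ deterministic rounds, each region learns whether it is easy. If it is, it also finds an easy region $K\subseteq C$ that contains the root and has at most $4h+1$ vertices.*

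*Proof.* By pipelining, each vertex learns its path to the root and passes it to its neighbors. If some vertex has slack, the root selects one, and $K$ is its root path. So assume that no vertex has slack.

For a non-tree edge $e$ of $G[C]$, let $Z_e$ be the cycle that $e$ forms with the tree. Call $e$ *short* if it joins siblings, and *long* otherwise. If $e$ is long, then $Z_e$ meets at least three BFS levels, so it contains two nonadjacent vertices. We look for one of three witnesses:

- **(a)** a non-tree edge $e$ between different levels, so that $e$ is long and $Z_e$ is even;
- **(b)** a long edge $e$ and another non-tree edge $f$ such that $Z_e$ and $Z_f$ share a tree edge;
- **(c)** three siblings that induce a path.

*A witness gives $K$.* Let $K$ be the union of the root paths of the at most four vertices of the witness. Then $G[K]$ contains $Z_e$, or $Z_e\cup Z_f$, or the three siblings with their parent. This subgraph is 2-connected, is not an odd cycle, and has two vertices that are nonadjacent in $G$. The block of $G[K]$ containing it is therefore neither a clique nor an odd cycle, so $K$ is easy.

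*Without a witness, $C$ is hard.* As (c) fails, the short edges form vertex-disjoint cliques of siblings. Add to each of these cliques its common parent. As (a) fails, $Z_e$ is odd for every long edge $e$. As (b) fails, these cliques and odd cycles are edge-disjoint. Together with the remaining tree edges, taken singly, they partition the edges of $G[C]$, and each $Z_f$ lies in one part.

Any cycle is the mod 2 sum of the cycles $Z_f$ of its non-tree edges. So it meets every part in a subgraph with all degrees even. Such a subgraph of a cycle is empty or the whole cycle. Hence every cycle lies in one part, the parts are the blocks, and $G[C]$ is a Gallai tree.

*Finding a witness.* Reports travel to the root, with each vertex forwarding only one. A witness (a) is seen by its endpoints.

For (b), let $X_v$ be the set of non-tree edges $e$ such that $Z_e$ uses the edge from $v$ to its parent. We seek an $X_v$ that contains a long edge and a second edge. Each edge of $X_v$ is either incident to $v$ or is a long edge of $X_u$ for a child $u$ of $v$. Process the levels from the bottom up. Vertex $v$ computes $X_v$ from its own edges and those passed up by its children. For this purpose, each edge $e$ is tagged with the depth of the top vertex of $Z_e$. Either $v$ reports a witness, or $X_v$ has at most one long edge, which $v$ passes to its parent. If any $X_v$ contains a witness, a deepest such $v$ finds it.

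For (c), let $F$ be the graph of short edges. Each vertex $v$ tells its neighbors the size of $N_F[v]$ and the least identifier in it. Suppose these agree across every edge of $F$. Then in each component of $F$, the least vertex is adjacent to all others and all degrees are equal. So each component is a clique, and there is no witness (c). Otherwise, the root learns and broadcasts one edge $uv$ of $F$ with $N_F[u]\ne N_F[v]$. Any vertex in exactly one of these two sets recognizes this, and forms a witness with $u$ and $v$.

Finally, the root broadcasts one witness, whose vertices mark their root paths. Every step takes $O(h)$ rounds. ∎

**Lemma 2.** *Let $H$ be the subgraph induced by the uncolored vertices of a proper partial coloring, and let $1\le k\le n^{O(1)}$ be known to all vertices. Suppose $B_H(w,k)$ is easy for every $w\in V(H)$. Then the coloring can be completed w.h.p. with $O(k^2L)$ rounds and $O(k^2L)$ calls to D1LC.*

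*Proof.* Apply Fact B to $H$ with parameter $k+1$, obtaining $S$. The balls $B_H(s,k)$ for $s\in S$ are disjoint, and no edge joins two of them. Build a BFS tree in each, and use Lemma 1 to find in it an easy region $K_s\ni s$ with at most $4k+1$ vertices.

Let layer $i$ consist of the vertices at distance $i$ in $H$ from $\bigcup_s K_s$. There are $O(k^2L)$ layers. Color them one at a time, from the farthest down to layer 1. When layer $i$ is colored, each of its vertices has an uncolored neighbor in layer $i-1$. It therefore has more available colors than neighbors in layer $i$, so the layer is a D1LC instance.

Only the sets $K_s$ remain. They are still easy and pairwise nonadjacent. Each vertex of $K_s$ sends to $s$ its neighbors in $K_s$ and its list of available colors, truncated to at most $4k+1$ entries. This takes $O(k^2)$ rounds. The lists satisfy the hypothesis of Fact C, so $s$ can compute a coloring of $K_s$ and distribute it. ∎

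## 4. Three facts about Gallai trees

In Lemmas 3 and 4, $C$ is a hard region for the empty coloring. That is, $G[C]$ is a Gallai tree and every vertex of $C$ has degree $\Delta$ in $G$. Since $\Delta\ge3$ and $G$ has no $K_{\Delta+1}$, each block of $G[C]$ that has an edge is $q$-regular for some $1\le q\le\Delta-1$.

**Lemma 3 (many edges leave).** *Suppose $B_G(v,2t+1)\subseteq C$, and take a BFS tree of $G[C]$ rooted at $v$. For each of the $\Delta$ children of $v$, at least $(\Delta-1)^t$ edges join its subtree to $V\setminus C$.*

*Proof.* For $a\ne v$, let $Q_a$ be the block containing the edge from $a$ to its parent. In a BFS tree, no non-tree edge joins a vertex to one of its descendants. So a non-tree edge at $a$ lies on a cycle with the parent edge of $a$, and belongs to $Q_a$. Hence:

> Every edge of $G[C]$ at $a$ that is not in $Q_a$ leads to a child of $a$.

In particular, a leaf has at most $\Delta-1$ neighbors in $C$, so it has an edge leaving $C$. It suffices to count leaves.

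Let $a$ have depth between $1$ and $2t-1$. Then $a$ and its children have all their $\Delta$ neighbors in $C$. So $a$ lies in a block $Q\ne Q_a$, which is $q$-regular for some $1\le q\le\Delta-1$. The $q$ neighbors of $a$ in $Q$ are children of $a$. Each such child $b$ has $Q_b=Q$, and so has at least $\Delta-q$ children. Thus $a$ has at least $q(\Delta-q)\ge\Delta-1$ grandchildren.

Each child of $v$ therefore has at least $(\Delta-1)^t$ descendants at depth $2t+1$. Its subtree has at least that many leaves. ∎

**Lemma 4 (a useful pair exists).** *Suppose $B_G(s,2)\subseteq C$. Let $\pi$ be a shortest path in $G[C]$ from a vertex $u\ne s$ to $s$. Then some $y\in N[s]$ has two distinct, nonadjacent neighbors $x,z$ that are not on $\pi$.*

*Proof.* Let $p$ be the vertex before $s$ on $\pi$. It is the only neighbor of $s$ on $\pi$. If $N(s)\setminus\{p\}$ contains two nonadjacent vertices, take them as $x,z$, with $y=s$.

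Otherwise $Q=N[s]\setminus\{p\}$ is a clique on $\Delta\ge3$ vertices, and hence a block of $G[C]$. Take distinct $x,y\in Q\setminus\{s\}$. Neither is on $\pi$. Let $z\in C$ be the neighbor of $y$ outside $Q$. The edge $yz$ lies on no cycle of $G[C]$ with an edge of $Q$. So $z$ is not adjacent to $x$, as that would give a cycle through $yz$ and $xy$. Likewise $z$ is not on $\pi$, as that would give a cycle through $yz$ and $sy$. ∎

**Lemma 5 (two sets with many edges between them).** *Let $P,P'\subseteq V$ be disjoint sets, each inducing a connected subgraph. If more than $\Delta^2$ edges join $P$ to $P'$, then $G[P\cup P']$ is not a Gallai tree.*

*Proof.* Any two of these edges, together with a path in $P$ and a path in $P'$, form a cycle that uses no third one. So all of them lie in one block, and that block is not a cycle. It is not a clique either, since cliques in $G$ have fewer than $\Delta^2$ edges. ∎

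## 5. The algorithm and its analysis

Let $c_0\ge6$ be a sufficiently large constant, and set
$$\lambda=\lceil c_0\log_2 n\rceil,\qquad t=14+\lceil\log_2(2\lambda)\rceil,\qquad R=2t+4=O(L).$$
Since $(\Delta-1)^2\ge\Delta$ and $\Delta-1\ge2$, we have
$$(\Delta-1)^t\ \ge\ 2\lambda\Delta^7. \tag{1}$$

**Step 1 (cells).** Use Fact B to compute a set of *centers* with pairwise distances greater than $2R$. Let $D=O(R^2L)=O(L^3)$, with $D\ge1$, be the resulting bound on the distance from any vertex to a center. Run BFS from all centers at once, each vertex choosing one parent. The vertex sets of the resulting trees are the *cells*. Use Lemma 1 to classify each cell as easy or hard for the empty coloring.

**Step 2 (one trial per hard cell).** The center $s$ of each hard cell picks a uniformly random $y\in N[s]$. Then $y$ picks $x,z\in N(y)$ uniformly and independently. If $x$ and $z$ are distinct and nonadjacent, both take color 1.

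**Step 3 (finish).** Apply Lemma 2 with $k=5D+1$.

The tree of a cell $C$ with center $s$ is a BFS tree of $G[C]$ of depth at most $D$. By the separation of the centers, $B_G(s,R)\subseteq C$. A vertex of $C$ colored in Step 2 lies in $B_G(s,2)$, so it has no neighbor in another cell. In particular, the partial coloring is proper. Let $H$ be the subgraph induced by the vertices still uncolored after Step 2.

**Proposition 6.** *W.h.p., $B_H(w,5D+1)$ is easy for every $w\in V(H)$.*

*Proof.* Condition on a successful outcome of Step 1. Fix a vertex $w$, and let $C$ be its cell, with center $s$. An easy cell is entirely uncolored and has diameter at most $2D$. So if $C$ is easy, we are done. Assume that $C$ is hard, and condition on any outcome of its trial that leaves $w$ uncolored.

*Finding a set with many outgoing edges.* Let $v=w$ if $w$ has depth at most 3 in the tree of $C$. Otherwise let $v$ be the ancestor of $w$ at depth 3. Colored vertices have depth at most 2, so the tree path from $w$ to $v$ is uncolored. Also $B_G(v,2t+1)\subseteq B_G(s,R)\subseteq C$.

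Take a BFS tree of $G[C]$ rooted at $v$. It has depth at most $2D$. Since $v$ has $\Delta\ge3$ children and $C$ has at most two colored vertices, some child has an entirely uncolored subtree. Call its vertex set $P$. Then $P\subseteq B_H(w,3D)$. By Lemma 3 and (1), at least $2\lambda\Delta^7$ edges join $P$ to other cells. Their endpoints are never colored in Step 2, and $P$ does not depend on the trials of the other cells.

*Case 1: $P$ is adjacent to fewer than $\lambda\Delta^4$ other cells.* Deleting the at most two colored vertices of a cell splits its tree into at most $2\Delta$ subtrees, each of diameter at most $2D$. So the edges from $P$ to other cells end in fewer than $2\lambda\Delta^5$ uncolored subtrees. One of these, $P'$, receives more than $\Delta^2$ of the edges. By Lemma 5, $P\cup P'$ is an easy region. It lies in $B_H(w,5D+1)$, so this ball is easy.

*Case 2: $P$ is adjacent to at least $\lambda\Delta^4$ other cells.* If one of them is easy, it lies in $B_H(w,5D+1)$ and we are done. So assume that all are hard.

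In each such cell, fix a vertex $u$ adjacent to $P$, its tree path $\pi$ to the center, and a triple $(x,y,z)$ given by Lemma 4. The cell picks exactly this triple with probability $1/((\Delta+1)\Delta^2)\ge\Delta^{-4}$. If it does, then $y$ is uncolored and has slack, and $\pi$ is uncolored. Since $y$ is the center or a neighbor of the center,
$$\operatorname{dist}_H(w,y)\le 3D+1+D+1\le 5D+1,$$
and the ball is easy. The cells choose independently. So the probability that none picks its triple is at most
$$(1-\Delta^{-4})^{\lambda\Delta^4}\le e^{-\lambda}\le n^{-c_0}.$$

A union bound over $w$ completes the proof. ∎

**Proof of the Theorem.** Steps 1 and 2 take $O(L^3)$ rounds. By Proposition 6, the hypothesis of Lemma 2 holds w.h.p. with $k=O(L^3)$. Step 3 then completes the coloring w.h.p. with $O(k^2L)=O(L^7)$ rounds and $O(L^7)$ calls to D1LC. By Fact A and a union bound over the calls, the algorithm succeeds w.h.p. within $O(L^{12})$ rounds. ∎

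## Appendix. Proofs of Facts B and C

Both facts are known. We include proofs so that the reduction can be checked without consulting other papers.

### Proof of Fact B

The proof combines the sampling of [GV07] with the bit-by-bit elimination of [AGLP89], which is the approach of [Gha19].

Initially every vertex is *active*. Two active vertices are *rivals* if their distance is at most $2k$. To *prune around* a set $X$ of active vertices is to deactivate every vertex outside $X$ that has a rival in $X$. This takes $2k$ rounds of one-bit flooding. It increases the distance from any vertex to the active set by at most $2k$. We prune $O(kL)$ times in all and output the active set.

*Reducing the number of rivals.* Let $\lambda=\Theta(\log n)$ be as in Section 5. Suppose every active vertex has at most $d$ rivals, where $d\ge1$. Put each active vertex in $X$ independently with probability $d^{-1/2}$, and prune around $X$.

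A vertex of $X$ keeps only its rivals in $X$. By Chernoff's bound, it has more than $\lambda\sqrt d$ of them with probability at most $2^{-\lambda}$. A vertex outside $X$ with more than $\lambda\sqrt d$ rivals survives with probability at most $e^{-\lambda}$. So w.h.p. the bound $d$ becomes $\lambda\sqrt d$. Starting from $\lambda^2n$, the bound after $i$ steps is $\lambda^2n^{1/2^i}$. After $\lceil L\rceil$ steps it is at most $2\lambda^2$.

*Separating the active vertices.* We run stages $j=0,\dots,k-1$. Stage $j$ starts with active vertices at pairwise distances greater than $2j$, and raises this to $2j+2$.

Each active vertex $a$ draws a sequence of $\lambda$ independent uniform labels from $\{1,\dots,4\lambda^2\}$. It sends its identifier and sequence through its ball of radius $j$, and the vertices of that ball pass them to their neighbors. These balls are disjoint, so each vertex sends at most one sequence, which fits in $O(L)$ messages.

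Call position $i$ *spoiled* for $a$ if some vertex received the sequences of $a$ and of another active vertex, and they agree at position $i$. Each receiver returns a $\lambda$-bit vector of the positions it sees spoiled. These vectors are combined by bitwise OR on the way back to $a$.

Only rivals of $a$ can spoil a position. So the positions are spoiled independently, each with probability at most $1/2$, and w.h.p. $a$ has an unspoiled position $i$. It takes the pair ($i$, its $i$-th label) as its *name*. Names have $O(L)$ bits. Active vertices within distance $2j+2$ have a common receiver, so their names differ.

Now, for each bit position in turn, prune around the active vertices whose name has a 0 there. Two vertices within distance $2j+2\le 2k$ cannot both survive a position where their names differ. This completes the stage, which takes $O(L)$ prunings and $O(kL)$ rounds. ∎

### Proof of Fact C

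This is a standard induction; see the survey [CR15] for related proofs.

If some vertex $r$ has more colors than neighbors, color greedily in order of decreasing distance from $r$. It remains to show, by induction on the number of vertices, that an uncolorable $F$ is a Gallai tree. By the greedy argument, each of its lists has size exactly the degree.

Suppose $F$ has several blocks, and let $Q$ be any one of them. Color the vertices outside $Q$ greedily in order of decreasing distance from $Q$. This leaves an uncolorable instance on $Q$ whose lists are at least as large as the degrees. By induction, $Q$ is a clique or an odd cycle. So we may assume that $F$ is 2-connected, with at least three vertices.

Suppose $uv$ is an edge and some color is in the list of $u$ but not in that of $v$. Give $u$ that color. Then $F-u$ is connected, and $v$ has more remaining colors than neighbors in it, so $F$ is colorable. Hence all lists are equal, and $F$ is $d$-regular for some $d\ge2$. If $d=2$, then $F$ is a cycle that is not 2-colorable, so it is an odd cycle.

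Let $d\ge3$, and color any one vertex $u$. By induction, $F-u$ is a Gallai tree. In it, the $d$ neighbors of $u$ have degree $d-1$ and all other vertices have degree $d$. If $F-u$ is a single block, it is regular, so it has exactly $d$ vertices and $F=K_{d+1}$.

Otherwise $F-u$ has two end blocks. In each, the cut vertex has at most $d-1$ neighbors inside the block, and every other vertex has at least $d-1$. Being regular, each of these blocks is $(d-1)$-regular. So each has at least $d-1$ non-cut vertices, all adjacent to $u$. This gives $d\ge2(d-1)$, a contradiction. ∎
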